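\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}

\title{Existence and polynomial time construction of biregular\\ Ramanujan graphs by deleting rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gribinski and Marcus that biregular, bipartite Ramanujan multigraphs exist in all sizes and can be constructed in polynomial time. Edges are attached one at a time, guided by the sign of one coefficient of one determinant. The proof needs no polynomial convolutions, quadrature, random swaps or representation theory. It also removes the assumption that one degree divides the other, and the exponent of the running time does not depend on the degrees.
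\end{abstract}

\section{Introduction}

Gribinski and Marcus \cite{GM} proved two things about unbalanced bipartite Ramanujan graphs in which one degree is a multiple of the other: they exist in all sizes, and for fixed degrees they can be found in polynomial time. This paper derives both from one elementary recursion for determinants. As in \cite{GM,MSS4,Cohen}, graphs may have parallel edges.

\subsection{Motivation}

A bipartite graph is \emph{$(a,b)$-biregular} if its left vertices have degree $a$ and its right vertices have degree $b$. With $m$ left and $n$ right vertices it has $N=am=bn$ edges, and its adjacency matrix is
\[
B=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}
\]
for an $m\times n$ matrix $A$. The nonzero eigenvalues of $B$ are the nonzero singular values of $A$ and their negatives. The extreme ones are $\pm\sqrt{ab}$, and the graph is a good expander when $\lambda_2(B)$ is small. The following result \cite{FL}, quoted only for context, says how small it can be.

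\begin{thm}[Feng--Li]
Fix $a,b\ge2$. Along any sequence of $(a,b)$-biregular graphs whose sizes tend to infinity,
\[
\liminf\lambda_2(B)\ge\rho:=\sqrt{a-1}+\sqrt{b-1}.
\]
\end{thm}

A biregular graph with $\lambda_2(B)\le\rho$ is called \emph{Ramanujan}.

\subsection{Previous work}

The first Ramanujan graphs were arithmetic \cite{LPS,Mar}. Marcus, Spielman and Srivastava introduced interlacing families and obtained infinite bipartite families for all degrees \cite{MSS1}, and then regular bipartite graphs of all sizes \cite{MSS4}. Cohen \cite{Cohen} made the second result algorithmic. Gribinski and Marcus \cite{GM} extended \cite{MSS4,Cohen} to the case $a\mid b$. Their existence proof combines the random swap theorem of \cite{MSS4}, a quadrature formula, and a root inequality for the rectangular convolution from the companion paper \cite{GM1}. Their algorithm needs a further computation on a Stiefel manifold.

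Existence for all $a,b,m,n$ also follows from the covering theorem of Hall, Puder and Sawin \cite{HPS}: apply it to $K_{b/g,\,a/g}$ with every edge repeated $g=\gcd(a,b)$ times. That proof uses representation theory and matching polynomials, and it gives no polynomial time algorithm. More recently, Jadbabaie, Saberi and Sra \cite{JSS} and Xu \cite{Xu} gave randomized and deterministic polynomial time algorithms, respectively, that sign a bipartite graph of maximum degree $\Delta$ with norm below $2\sqrt{\Delta-1}$. These produce $2$-lifts, so they do not reach every size, and for $a\ne b$ this bound is larger than $\rho$.

Our proof borrows several ideas. The descent through a tree of polynomials is from \cite{MSS1}, and the argument about convex combinations behind it goes back to Fell \cite{Fell}. Proving real-rootedness through determinants that avoid a half-plane is standard \cite{BB,MSS1}. Placing one edge at a time, reading the node polynomials off a determinant with auxiliary variables, and testing signs exactly in a quadratic field are from \cite{Cohen}. The closest argument to ours is that of Ravichandran \cite{Rav}, who selects a principal submatrix by repeated use of Thompson's identity $\sum_i\chi[M_{-i}]=\chi[M]'$ for characteristic polynomials. What we add is a rank-one correction that makes such a recursion select a partition into blocks of equal size.

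\subsection{Summary of the results and outline of the proof}

An \emph{$(n,k,d)$-graph} is a $(d,kd)$-biregular graph with $kn$ left and $n$ right vertices. The main theorem of \cite{GM} is the following.

\begin{thm}[Gribinski--Marcus]\label{thm:GM}
Let $n,k\ge1$ and $d\ge2$. Some $(n,k,d)$-graph has $\lambda_2(B)\le\sqrt{d-1}+\sqrt{kd-1}$, and for fixed $k,d$ one can be constructed in time polynomial in $n$.
\end{thm}

\begin{rmk}
The condition $d\ge2$ is implicit in \cite{GM} and is used in Lemma~3.3 there. For $d=1$ the only candidate is a union of $n$ disjoint stars. It meets the bound when $n=1$, but has $\lambda_2=\sqrt k$ when $n\ge2$.
\end{rmk}

Theorem~\ref{thm:GM} is the case $a=d$, $b=kd$, $m=kn$ of the result we prove.

\begin{thm}\label{thm:main}
Let $a,b\ge2$ and $m,n\ge1$ be integers with $am=bn=N$. There is an $(a,b)$-biregular graph with $m$ left and $n$ right vertices such that
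\[
\lambda_2(B)<\sqrt{a-1}+\sqrt{b-1}.
\]
A deterministic algorithm finds one in $O(N^C)$ bit operations, where $C$ is an absolute constant.
\end{thm}

We work in the configuration model. Label the edges $1,\dots,N$ and fix their left endpoints. What remains is to partition $[N]$ into $n$ blocks of size $b$, one for each right vertex. Filling the blocks one element at a time gives a tree whose leaves are graphs. We attach an explicit polynomial $p_w$ to each node $w$, and call $w$ \emph{good} if
\[
p_w(x)>0\quad\text{for all }x\ge x_0:=\frac{\rho^2}{ab}.
\]
Section~\ref{sec:interlacing} shows that good leaves are Ramanujan graphs and proves the following.

\begin{prop}[Descent]\label{prop:descent}
If a good node is not a leaf, then it has a child $w'$ with $p_{w'}(x_0)>0$, and every such child is good.
\end{prop}

Section~\ref{sec:bound} shows that the root of the tree is good, and Section~\ref{sec:alg} checks the running time. The standard facts we use are collected in Section~\ref{sec:tools}.

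\subsection{Notations}

The integers $a,b,m,n,N$ of Theorem~\ref{thm:main} are fixed throughout.
\begin{itemize}
\item $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ are the eigenvalues of a real symmetric matrix $M$, and $\mu_1(p)$ is the largest root of a real-rooted polynomial $p$.
\item $\one_S$ is the indicator vector of $S$, and $J$ is an all-ones matrix. The matrices $I_F$ and $J_F$ have rows and columns indexed by $F$.
\item $M_{-i}$ is $M$ with row and column $i$ deleted, and $M\oplus M'$ is a block diagonal matrix.
\item $[z^r]f$ is the coefficient of $z^r$ in $f$.
\end{itemize}

\section{A determinant recursion and interlacing properties}\label{sec:interlacing}

\subsection{The tree and its polynomials}

Fix a partition of $[N]$ into $m$ sets of size $a$, and let $U$ be its $N\times m$ incidence matrix. Then
\[
P=\frac1aUU^T-\frac1NJ
\]
is an orthogonal projection of rank $m-1$ that annihilates the all-ones vector.

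\begin{defn}[The tree]
A node is a list $w=(S_1,\dots,S_t)$ of disjoint subsets of $[N]$, called blocks, with $|S_1|=\dots=|S_{t-1}|=b$ and $1\le|S_t|\le b$. We write $F$ for the set of elements in no block. The root is $(\{1\})$. A node with $t=n$ is a leaf. A node with $t<n$ has one child $w_i$ for each $i\in F$: if $|S_t|<b$ we add $i$ to $S_t$, and if $|S_t|=b$ we append the block $S_{t+1}=\{i\}$.
\end{defn}

A leaf has $|S_n|=1$ and $|F|=b-1$. It stands for the partition $S_1,\dots,S_{n-1},S_n\cup F$, and hence for a graph. For any node, set
\[
r=|F|-(n-t)=(n-t)(b-1)+b-|S_t|\ge1
\qquad\text{and}\qquad
\kappa=\frac{b-1}{b}.
\]

\begin{defn}[The polynomials]
Let $G_w$ be the $N\times(n+r)$ matrix with columns
\[
\one_{S_1},\ \dots,\ \one_{S_{t-1}},\ \one_{S_t\cup F},\quad\text{followed by }\one_{\{i\}}\text{ for }i\in F.
\]
Define
\[
Y_w(x)=G_w^T(xI-P)G_w,\qquad L_w=0_{t\times t}\oplus\Big(I_F-\frac\kappa rJ_F\Big),
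\]
and
\begin{equation}\label{eq:def}
p_w(x)=[z^r]\det\big(Y_w(x)+zL_w\big).
\end{equation}
\end{defn}

The columns of $G_w$ are independent because $S_t\ne\emptyset$. The matrix $L_w$ is positive semidefinite because $r-\kappa|F|=1-|S_t|/b\ge0$.

\begin{lemma}\label{lem:leaf}
If $w$ is a leaf and $A$ is the biadjacency matrix of its graph, then
\[
p_w(x)=b^{n-1}\,x\prod_{i=2}^n\Big(x-\frac{\lambda_i(A^TA)}{ab}\Big).
\]
In particular, the graph of a good leaf has $\lambda_2(B)<\rho$.
\end{lemma}

\begin{proof}
The first $n$ columns of $G_w$ form the incidence matrix $W$ of the partition, so $A=U^TW$ and $W^TW=bI$. Since $r=|F|=b-1$, the coefficient in \eqref{eq:def} is
\[
\det\Big(I_F-\frac1bJ_F\Big)\det\big(W^T(xI-P)W\big)=\frac1b\cdot b^n\det\Big(xI-\frac{A^TA}{ab}+\frac Jn\Big).
\]
The matrix $A^TA/(ab)$ is symmetric and stochastic, so its largest eigenvalue is $1$, with the all-ones eigenvector. Subtracting $J/n$ changes this eigenvalue to $0$ and leaves the others alone. This proves the formula. At a good leaf, every singular value of $A$ after the first is therefore less than $\sqrt{abx_0}=\rho$.
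\end{proof}

\subsection{The recursion}

We first describe \eqref{eq:def} without coordinates. The columns of $G_w$ are a basis of the lattice $\Lambda_w$ of vectors in $\Z^N$ that are constant on each block. If $v\in\Lambda_w$ has the value $c$ on $S_t$, then its coordinate on $\one_{\{j\}}$ is $v_j-c$. So $Y_w(x)+zL_w$ is the matrix of the quadratic form $v^T(xI-P)v+zQ_w(v)$, where
\begin{equation}\label{eq:form}
Q_w(v)=\sum_{j\in F}(v_j-c)^2-\frac\kappa r\Big(\sum_{j\in F}(v_j-c)\Big)^2.
\end{equation}
A change of lattice basis has determinant $\pm1$, so any basis of $\Lambda_w$ may be used to compute $p_w$. We will compare $Q_w$ with
\begin{equation}\label{eq:var}
\Var_T(v)=\sum_{j\in T}(v_j-c)^2-\frac1{|T|}\Big(\sum_{j\in T}(v_j-c)\Big)^2,
\end{equation}
which does not depend on the choice of $c$.

\begin{lemma}\label{lem:rec}
Let $w$ be a node that is not a leaf.
\begin{enumerate}
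\item[(a)] If $|S_t|<b$, then $\sum_{i\in F}p_{w_i}=r\,p_w$.
\item[(b)] If $|S_t|=b$, then $p_{w_i}=p_w$ for every $i\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $r\ge2$. Put $D=0_{t\times t}\oplus I_F$ and $K=0_{t\times t}\oplus J_F$. Moving $i$ from $F$ to $S_t$ lowers $r$ by one and does not change $S_t\cup F$. Hence $G_{w_i}$ is $G_w$ with the column $\one_{\{i\}}$ removed, and
\begin{equation}\label{eq:child}
Y_{w_i}=(Y_w)_{-i},\qquad L_{w_i}=\Big(D-\frac{\kappa}{r-1}K\Big)_{-i}.
\end{equation}
Fix $x$. Since $K$ has rank one, there are polynomials $f=\sum f_\ell z^\ell$ and $g=\sum g_\ell z^\ell$ with
\[
\det(Y_w+zD-sK)=f(z)-s\,g(z).
\]
Substituting $s=\kappa z/r$ gives $p_w=f_r-\frac\kappa r g_{r-1}$. Differentiating in $z$ with $s$ held fixed gives
\[
\sum_{i\in F}\det\big((Y_w+zD-sK)_{-i}\big)=f'(z)-s\,g'(z).
\]
Now substitute $s=\kappa z/(r-1)$ and take the coefficient of $z^{r-1}$. By \eqref{eq:child},
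\[
\sum_{i\in F}p_{w_i}=rf_r-\kappa g_{r-1}=r\,p_w.
\]

(b) The new block is a singleton, so $\Lambda_{w_i}=\Lambda_w$. Both nodes have $r=(n-t)(b-1)$, and $|F|=(n-t)b$, so $\kappa/r=1/|F|$. Thus $Q_w$ is \eqref{eq:var} with $T=F$ and $c$ the value of $v$ on $S_t$, while $Q_{w_i}$ is \eqref{eq:var} with $T=F$ and $c=v_i$. The two forms are equal.
\end{proof}

Starting from Lemma~\ref{lem:leaf} and working up the tree, we obtain:

\begin{cor}\label{cor:deg}
Every $p_w$ has degree $n$ and a positive leading coefficient.
\end{cor}

\subsection{Interlacing}

By \eqref{eq:child}, the matrices of two siblings are principal submatrices of one matrix, and they differ in only one index. This is what makes their polynomials interlace.

\begin{lemma}\label{lem:real}
In case (a) of Lemma~\ref{lem:rec}, the polynomial $q=\tau p_{w_i}+(1-\tau)p_{w_j}$ is real-rooted for all distinct $i,j\in F$ and all $\tau\in[0,1]$.
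\end{lemma}

\begin{proof}
For $\epsilon>0$ let $M=D-\frac{\kappa}{r-1}K+\epsilon I$. Then $M_{-i}=L_{w_i}+\epsilon I$ is positive definite, and so is $M_{-j}$. Put
\[
Z=Y_w(x)+zM,\qquad h(x,z)=\tau\det Z_{-i}+(1-\tau)\det Z_{-j}.
\]
Suppose that $\im x>0$ and $\im z\ge0$. The imaginary part of $Z_{-i}$ is $(\im x)\,G_{w_i}^TG_{w_i}+(\im z)M_{-i}$, which is positive definite. The same holds for $Z_{-j}$. Let $Z'$ be $Z$ with both indices $i,j$ deleted. By Lemma~\ref{lem:halfplane}, the ratios $\det Z_{-i}/\det Z'$ and $\det Z_{-j}/\det Z'$ both lie in the open upper half-plane. So does any convex combination of them, and therefore $h(x,z)\ne0$.

Fix $x$ with $\im x>0$. As a polynomial in $z$, $h$ has degree exactly $n+r-1$, because $\det M_{-i}$ and $\det M_{-j}$ are positive. All its roots lie in the open lower half-plane. By the Gauss--Lucas theorem the same is true of its $(r-1)$st derivative, which is therefore nonzero at $z=0$.

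It follows that the real polynomial $q_\epsilon(x)=[z^{r-1}]h(x,z)$ has no root with $\im x>0$, so it is real-rooted. Its degree is at most $n$. As $\epsilon\to0$ its coefficients tend to those of $q$, which has degree $n$. By continuity of roots, $q$ is real-rooted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $w$ be the good node. In case (b) of Lemma~\ref{lem:rec} every child is good, so assume case (a) and write $p_i=p_{w_i}$. Since $|F|\ge2$, Lemma~\ref{lem:real} shows that each $p_i$ is real-rooted. Moreover:
\begin{itemize}
\item[$(*)$] If $p_i(\xi)>0$ and $p_j(\xi)>0$, then $p_i$ and $p_j$ have the same number of roots in $(\xi,\infty)$, counted with multiplicity.
\end{itemize}
Indeed, the $n$ roots of $\tau p_i+(1-\tau)p_j$ are real, move continuously with $\tau$, and never equal $\xi$.

Choose $j$ to minimize $u=\mu_1(p_j)$, and suppose that $u\ge x_0$. Then $\sum_ip_i(u)=r\,p_w(u)>0$, so $p_i(u)>0$ for some $i$. By the choice of $j$, this forces $\mu_1(p_i)>u$. For $\xi$ slightly larger than $u$, both $p_i(\xi)$ and $p_j(\xi)$ are positive, yet $p_i$ has a root above $\xi$ and $p_j$ has none. This contradicts $(*)$.

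Hence $u<x_0$, so $w_j$ is good and $p_j(x_0)>0$. By $(*)$ with $\xi=x_0$, every child with $p_i(x_0)>0$ is good as well.
\end{proof}

\section{Ramanujan bound}\label{sec:bound}

At the root of the tree we have $\Lambda_w=\Z^N$, $r=N-n$ and $\kappa/r=1/N$. Taking $c=v_1$ in \eqref{eq:var} shows that $Q_w(v)=\Var_{[N]}(v)=v^T(I-J/N)v$. The matrix $I-J/N$ kills the all-ones vector and is the identity on its orthogonal complement. On that complement, $P$ has $m-1$ eigenvalues equal to $1$ and $N-m$ equal to $0$. Computing in the standard basis of $\Z^N$, we get
\[
p_w(x)=[z^{N-n}]\ x\,(x+z)^{N-m}(x-1+z)^{m-1}=x\,c_{n-1},
\]
where $y=1-x$ and the numbers $c_i$ are defined by
\begin{equation}\label{eq:gen}
\Phi(s)=(1+xs)^{N-m}(1-ys)^{m-1}=\sum_ic_is^i.
\end{equation}
By the Rodrigues formula, $c_{n-1}$ is a Jacobi polynomial in $x$ up to normalization. Bounds on its roots are classical, and a barrier proof of a similar bound is in \cite{Rav}. We give a direct induction on ratios in the style of Heilmann and Lieb \cite{HL}.

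\begin{prop}\label{prop:root}
We have $c_{n-1}>0$ for all $x\ge x_0$. Hence the root of the tree is good.
\end{prop}

\begin{proof}
If $x\ge1$, both factors in \eqref{eq:gen} have nonnegative coefficients. Since $N-m\ge N/2\ge n$, we get $c_{n-1}\ge\binom{N-m}{n-1}x^{n-1}>0$.

Now let $x_0\le x<1$, so that $x,y>0$. With $\alpha=\sqrt{a-1}$ and $\beta=\sqrt{b-1}$ we have
\[
\sqrt{x_0}=\frac{\alpha+\beta}{\sqrt{ab}}\qquad\text{and}\qquad\sqrt{1-x_0}=\frac{\alpha\beta-1}{\sqrt{ab}}.
\]
Therefore $\beta\sqrt{x_0}-\sqrt{1-x_0}=\sqrt{b/a}$, and by monotonicity
\begin{equation}\label{eq:key}
\beta\sqrt x-\sqrt y\ge\sqrt{b/a}.
\end{equation}
Put $\theta=\beta\sqrt{xy}$. By \eqref{eq:key}, $\theta\ge y>0$.

Differentiating \eqref{eq:gen} gives $(1+xs)(1-ys)\Phi'=\big(Nx-m+y-(N-1)xys\big)\Phi$. Comparing coefficients of $s^i$, with $c_{-1}=0$ and $c_0=1$, we find
\begin{equation}\label{eq:three}
(i+1)c_{i+1}=\big(Nx-m+y-i(x-y)\big)c_i-(N-i)xy\,c_{i-1}.
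\end{equation}
We claim that $c_i>0$ and $c_i\ge\theta c_{i-1}$ for $0\le i\le n-1$. This is clear for $i=0$. If it holds for some $i<n-1$, then \eqref{eq:three} gives $(i+1)(c_{i+1}-\theta c_i)\ge\Delta_ic_i$, where
\[
\Delta_i=Nx-m+y-i(x-y)-(N-i)\frac{xy}{\theta}-(i+1)\theta.
\]
So it suffices to show that $\Delta_i\ge0$. This sequence is nonincreasing, because
\[
\Delta_i-\Delta_{i+1}=\frac{(\theta+x)(\theta-y)}{\theta}\ge0.
\]
Finally, using $N=bn$, $m=bn/a$ and $(N-n)xy/\theta=n\theta$, we compute
\[
\Delta_{n-1}=n\Big(\big(\beta\sqrt x-\sqrt y\big)^2-\frac ba\Big)+x\Big(1-\frac y\theta\Big).
\]
The first term is nonnegative by \eqref{eq:key}, and the second because $\theta\ge y$.
\end{proof}

\section{Polynomial time algorithm}\label{sec:alg}

\subsection{Description of the algorithm}

Start at the root. While the current node is not a leaf, move to its first child $w'$ with $p_{w'}(x_0)>0$. On reaching a leaf, output its graph.

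The root is good by Proposition~\ref{prop:root}. By Proposition~\ref{prop:descent}, the algorithm can always move and visits only good nodes. By Lemma~\ref{lem:leaf}, its output satisfies $\lambda_2(B)<\rho$. This proves the existence statement of Theorem~\ref{thm:main}.

\subsection{Signs in polynomial time}

There are at most $N$ moves, and each inspects at most $N$ children. It remains to find the sign of a single value $p_w(x_0)$.

The determinant in \eqref{eq:def} has order $n+r\le N$. Its entries are linear in $x$ and $z$, with rational coefficients of $O(\log N)$ bits and common denominator $abNr$. Evaluate it at the $(N+1)^2$ points $(x,z)\in\{0,\dots,N\}^2$ by fraction-free Gaussian elimination \cite{Bareiss}, and interpolate. This gives the coefficients of $p_w$ exactly.

Let $\gamma=(a-1)(b-1)$, so that $x_0=(a+b-2+2\sqrt\gamma)/(ab)$. Substituting gives $p_w(x_0)=u+u'\sqrt\gamma$ with rationals $u,u'$ of polynomial bit length. Its sign is determined by the signs of $u$, $u'$ and $u^2-\gamma u'^2$. Each of these computations takes a number of bit operations bounded by a fixed polynomial in $N$. This completes the proof of Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:GM}.\qed

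\section{Appendix: Tools from linear algebra}\label{sec:tools}

We used two textbook facts about polynomials. The Gauss--Lucas theorem says that the roots of $f'$ lie in the convex hull of the roots of a nonconstant complex polynomial $f$. Continuity of roots says that, among polynomials of a fixed degree, the multiset of roots depends continuously on the coefficients.

We also used two consequences of the multilinearity of the determinant. If $K$ has rank one, then $\det(M-sK)$ is affine in $s$. The derivative of $\det M$ with respect to the entry $M_{ii}$ is $\det M_{-i}$.

The last tool is also standard, and we include its proof.

\begin{lemma}\label{lem:halfplane}
Let $Z$ be a complex symmetric matrix whose entrywise imaginary part is positive definite. Then, for every index $j$, both $Z$ and $Z_{-j}$ are invertible, and
\[
\im\frac{\det Z}{\det Z_{-j}}>0.
\]
\end{lemma}

\begin{proof}
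For every complex vector $v\ne0$ we have $\im(v^*Zv)=v^*(\im Z)v>0$, so $Z$ is invertible. Take $v=Z^{-1}\one_{\{j\}}$. Then $v^*Zv=\overline{v_j}$, so $\im v_j<0$. By Cramer's rule $v_j=\det Z_{-j}/\det Z$, and the lemma follows on taking reciprocals.
\end{proof}

\end{document}
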